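# A short proof of the $H^1$ solvability of the steady transport equation in a convex polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. M. Bernard proved that the steady transport equation in a convex polygon, with a divergence-free Lipschitz velocity of small gradient and a Dirichlet condition on the inflow boundary $\Gamma^-$, has a unique solution in $H^1$ for data in $H^1$. The normal velocity may have simple zeros at the end points of $\Gamma^-$, subject to a sign condition. We give a short proof of this theorem by estimating the formula of characteristics directly, on the whole polygon. The gradient of the exit time is bounded in terms of the inverse of the normal velocity. On the other hand, a characteristic that enters with a small normal velocity stays in the polygon for a proportionally small time. The two effects cancel, and only the $L^2(\Gamma^-)$ norm of the data remains.

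**Résumé.** Nous donnons une démonstration courte du théorème de J. M. Bernard sur la régularité $H^1$ pour l'équation de transport stationnaire dans un polygone convexe. Elle repose sur la formule des caractéristiques : la singularité du gradient du temps de sortie est compensée par la brièveté des trajectoires presque tangentes au bord.

**Key words.** transport equation, inflow boundary condition, characteristics, exit time

## 0. Introduction.

The theory of steady transport equations depends strongly on the behaviour of the velocity at the boundary. For a tangential velocity, no boundary condition is needed, and Sobolev regularity of the data passes to the solution if the velocity gradient is small; see Girault and Tartar [10]. When the flow crosses the boundary, the solution must be prescribed where the flow enters. This problem was solved in Lebesgue spaces by Bardos [2] and, under other assumptions, in [3, 12].

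Sobolev regularity is then more delicate, because of the points where the flow becomes tangent to the boundary. Piasecki [13] obtains fractional regularity for unidirectional velocities, and Scott and Pollock [14] obtain gradient bounds for inflow of Poiseuille type. Bernard [4], with a view to second grade fluids [5], considers the following problem: find $z\in H^1(\Omega)$ such that

$$
z+\mathcal W\,\mathbf u\cdot\nabla z=l\quad\text{in }\Omega,\qquad z=0\quad\text{on }\Gamma^- . \tag{0.1}
$$

Here $\Omega\subset\mathbb R^2$ is a bounded convex polygon, $\mathbf u\in W^{1,\infty}(\Omega)^2$ is divergence-free, $\mathcal W\neq0$ is a real number, $l\in H^1(\Omega)$, and $\Gamma^-$ is the inflow boundary of $\mathcal W\mathbf u$.

His main result [4, Theorem 3.1] solves (0.1) when $\mathbf u\cdot\mathbf n$ may vanish at the end points of $\Gamma^-$. His proof, the only one we know of, starts from the weak traces and the density theorem of [3] and from an iteration on the gradient. It continues with $H^2$ liftings, a partition of unity with four cases, and a long analysis of local solutions near the zeros of $\mathbf u\cdot\mathbf n$.

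The proof below uses no result of [3] or [4] and does not split the problem. We write the solution as an integral along characteristics. Let $a$ be the absolute value of the normal velocity at the point where a characteristic enters. The square of the gradient of the exit time contributes a factor $a^{-2}$. The area element contributes a factor $a$, and the time spent in $\Omega$ contributes another factor $a$. Hence no singular integral has to be computed.

Several ingredients are borrowed. Integration along the characteristics of a Lipschitz field is classical [1, 2], and derivatives of the exit time are standard in kinetic theory [11]. The closest precedent for the cancellation is in Chen, Hsia, Kawagoe and Su [8], where the characteristics are straight lines and the curvature of the boundary makes nearly tangent chords short. In our setting the boundary is straight, and shortness is read off the stream function, which Bernard already uses as a local coordinate. Lemma 2.1 adapts the flow-invariance argument of Bony [6] and Brezis [7].

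Section 1 contains four examples that explain the hypotheses; they are not used in the proof. Section 2 establishes three properties of the characteristics. The theorem is stated and proved in Section 3.

We close this introduction with the setting of [4]. Put
$$b=\mathcal W\mathbf u,$$
and let $\mathbf n$ be the exterior unit normal. The set $\Gamma^-$ (respectively $\Gamma^{0,+}$) is the largest open subset of $\partial\Omega$ on which $b\cdot\mathbf n<0$ (respectively $b\cdot \mathbf n\ge0$) almost everywhere. As in [4], we assume that these two sets have finitely many components, and that their closures cover $\partial\Omega$ and meet in a finite set.

Thus $\overline{\Gamma^-}$ is a finite union of maximal closed segments $\gamma_j$, with exterior normals $\mathbf n_j$. A point $m\in\overline{\Gamma^-}\cap\overline{\Gamma^{0,+}}$ is an end point of exactly one $\gamma_j$. We write $\mathbf n_-(m)=\mathbf n_j$, we let $\tau_-(m)$ be the unit vector pointing from $m$ along $\gamma_j$, and we set
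$$E=\{m\in\overline{\Gamma^-}\cap\overline{\Gamma^{0,+}}:\ \mathbf u(m)\cdot\mathbf n_-(m)=0\}.$$
The hypotheses on the velocity are

$$\|\nabla\mathbf u\|_{L^\infty(\Omega)}\le\frac1{2|\mathcal W|}, \tag{H1}$$

$$\mathbf u\cdot\mathbf n_j\neq0\ \text{ on }\gamma_j\setminus E,\ \text{ for every } j, \tag{H2}$$

$$\frac{\partial\mathbf u}{\partial\tau_-}(m)\cdot\mathbf n_-(m)\neq0\quad\text{and}\quad \mathcal W\,\mathbf u(m)\cdot\tau_-(m)<0,\quad\text{for every }m\in E. \tag{H3}$$

In (H1), matrices carry the operator norm; see also Remark 3.4. In (H3), the derivative is taken along the side that contains $\gamma_j$. It is therefore two-sided when $m$ is not a vertex, as in the fourth case of the proof in [4].

The sign condition is printed in [4] as $\mathbf u\cdot\tau_-<0$. This is the same as ours when $\mathcal W>0$, which is the case computed there. When $\mathcal W<0$, the factor $\mathcal W$ is necessary, as Example 3 shows.

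By (H2) and the continuity of $b$,

$$
b\cdot\mathbf n_j<0\ \text{ on }\gamma_j\setminus E,\qquad b\cdot\mathbf n\ge0\ \text{ at each point of }\partial\Omega\setminus\Gamma^-\text{ that is not a vertex}. \tag{0.2}
$$

Besides Rademacher's theorem and basic facts on $H^1$ and on ordinary differential equations, we use two textbook results.

* *Extension* [15, Chapter VI, Theorem 5]. On a bounded Lipschitz domain, every $W^{2,\infty}$ function is the restriction of a function of $W^{2,\infty}(\mathbb R^2)$.
* *Area formula* [9, Section 3.3]. If $H:\mathbb R^2\to\mathbb R^2$ is locally Lipschitz and $f\ge0$ is Borel, then $\int f\,|\det DH|=\int\sum_{w\in H^{-1}(x)}f(w)\,dx$.

## 1. Four explicit transport problems.

We take $l=1$. Let $T(x)$ be the time that the backward characteristic from $x$ takes to reach $\partial\Omega$. In each example, a bi-Lipschitz change of variables straightens the characteristics. Since an $H^1$ function is absolutely continuous on almost every line of a parallel family, an $H^1$ solution of (0.1) can only be $z=1-e^{-T}$.

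Let $O$ be the origin, and let $\Delta$ be the triangle with vertices $A(0,-1)$, $B(3,-1)$, $C(0,1)$. Hypotheses (H1) and (H2) hold in all four examples.

### 1.1. Example 1: $\Omega=\Delta$, $b=\frac12(x_2,-1)$.

Here $\Gamma^-=\,]O,C]\cup[C,B[$, $E=\{O\}$, and (H3) holds. The characteristic through a point $x$ near $O$ enters at $(0,s)$, where $s=(2x_1+x_2^2)^{1/2}$, with normal velocity $a=s/2$. We find $T=2(s-x_2)$. So $|\nabla T|$ is of order $1/a$, which is square integrable, and $T\le8a$. This is the model for Lemmas 2.2 and 3.2.

### 1.2. Example 2: $\Omega=\Delta$, $b=\frac12(\max(x_2,0),-1)$.

The sets $\Gamma^-$ and $E$ are unchanged. Near $O$ and for $x_2<0$, we now have $T=2(\sqrt{2x_1}-x_2)$, so $\partial_1z\notin L^2$. A one-sided derivative in (H3) is therefore not enough at a point that is not a vertex. Compare [4, Example 7].

### 1.3. Example 3: $\Omega=\Delta$, $b=\frac12(x_2,1)$, $\mathcal W=-1$.

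Here $\Gamma^-=\,]A,B[\,\cup\,]O,C[$ and $E=\{O\}$. The zero at $O$ is simple and $\mathbf u(O)\cdot\tau_-(O)<0$. For $x_2>0$, we find $T=2(x_2+1)$ if $2x_1>x_2^2$, and $T=2\big(x_2-\sqrt{x_2^2-2x_1}\big)$ if $2x_1<x_2^2$. Thus $z$ jumps across an arc of parabola and is not in $H^1$. The sign condition must therefore be imposed on $\mathcal W\mathbf u$. Compare [4, Example 5].

### 1.4. Example 4: $\Omega=\,]-1,1[^2\,\setminus[0,1]^2$, $b=(1,-1)$.

This polygon is not convex, and $b\cdot\mathbf n$ vanishes nowhere. Near $(\frac12,-\frac12)$, we have $T=-x_2$ if $x_1+x_2>0$, and $T=1+x_1$ if $x_1+x_2<0$. Again $z$ has a jump. So convexity cannot be dropped, even in the case $E=\emptyset$, which [4, Theorem 2.2] states for all polygons.

## 2. Characteristics of the transport equation in a convex polygon.

From now on, $\Omega$ is convex and (H1)–(H3) hold. Since $\operatorname{div}b=0$, there is a stream function $\psi\in W^{2,\infty}(\Omega)$ with $\nabla\psi=(-b_2,b_1)$. Extending $\psi$, we extend $b$ to a bounded, Lipschitz, divergence-free field on $\mathbb R^2$. Its backward flow, defined by
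$$\partial_tX_t(x)=-b(X_t(x)),\qquad X_0(x)=x,$$
is locally Lipschitz in $(t,x)$. It preserves $\psi$ and, by Liouville's theorem, Lebesgue measure.

For $x\in\Omega$, define the exit time and, when it is finite, the exit point:
$$T(x)=\inf\{t>0:\ X_t(x)\notin\Omega\}\in\,]0,+\infty],\qquad p(x)=X_{T(x)}(x).$$
We set $\Omega_f=\{x\in\Omega: T(x)<\infty\}$. For $q\in\overline{\Gamma^-}$, let
$$a(q)=\min\{|b(q)\cdot\mathbf n_j|:\ q\in\gamma_j\}.$$
Then $a=|b\cdot\mathbf n|$ away from the vertices. By (H2), $a$ has a positive lower bound outside any neighbourhood of $E$.

By (H1) and convexity, $b$ is $\frac12$-Lipschitz on $\overline\Omega$. Gronwall's lemma gives

$$
|X_t(x)-X_t(y)|\le e^{t/2}|x-y|\qquad\text{for }0\le t\le\min(T(x),T(y)). \tag{2.1}
$$

If $q\in\gamma_j\setminus E$, then $(X_t(q)-q)\cdot\mathbf n_j$ has a positive derivative at $t=0$, by (0.2). Hence

$$
q\in\overline{\Gamma^-}\setminus E\quad\Longrightarrow\quad X_t(q)\notin\overline\Omega\ \text{ for all small }t>0. \tag{2.2}
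$$

The first lemma shows that every exit point is of this kind.

**Lemma 2.1.** *For every $x\in\Omega_f$, we have $p(x)\in\overline{\Gamma^-}\setminus E$.*

**Proof.** Write $T=T(x)$, $p=p(x)$ and $x_t=X_t(x)$. For $t<T$, let $d(t)=\operatorname{dist}(x_t,\partial\Omega)>0$, and let $q_t$ be a point of $\partial\Omega$ nearest to $x_t$. All the angles of $\Omega$ are less than $\pi$, so $q_t$ is not a vertex and $q_t=x_t+d(t)\,\mathbf n(q_t)$. Also, $q_t\to p$ as $t\to T$.

Suppose that the conclusion fails. We claim that $q_t\notin\Gamma^-$ for $t$ close to $T$. This is clear if $p\notin\overline{\Gamma^-}$. If $p\in E$, then $-b(p)\cdot\tau_-(p)>0$, so $(x_t-p)\cdot\tau_-(p)<0$ for $t<T$ close to $T$. Near $p$, the set $\Gamma^-$ is a segment issued from $p$ in the direction $\tau_-(p)$. The orthogonal projection of $x_t$ on its line falls outside this segment, and the claim follows.

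By (0.2), we therefore have $b(q_t)\cdot\mathbf n(q_t)\ge0$ for $t$ close to $T$. The Lipschitz function $d$ satisfies $d(s)\le(q_t-x_s)\cdot\mathbf n(q_t)$ for $0\le s<T$, with equality at $s=t$. So, for almost every $t$ close to $T$,
$$d'(t)=b(x_t)\cdot\mathbf n(q_t)\ge\big(b(x_t)-b(q_t)\big)\cdot\mathbf n(q_t)\ge-\tfrac12d(t).$$
Thus $e^{t/2}d(t)$ is positive and nondecreasing near $T$. This contradicts $d(t)\to0$. $\diamondsuit$

**Lemma 2.2.** *The map $T:\Omega\to\,]0,+\infty]$ is continuous. It is locally Lipschitz on $\Omega_f$, and for every $x_0\in\Omega_f$,*

$$
\limsup_{x,y\to x_0,\ x\ne y}\frac{|T(x)-T(y)|}{|x-y|}\le\frac{e^{T(x_0)/2}}{a(p(x_0))}. \tag{2.3}
$$

**Proof.** A compact arc of trajectory contained in $\Omega$ remains in $\Omega$ when its starting point moves slightly. So $T$ is lower semicontinuous. By Lemma 2.1 and (2.2), the trajectory of $x_0\in\Omega_f$ lies outside $\overline\Omega$ just after the time $T(x_0)$. So $T$ is also upper semicontinuous. Consequently $\Omega_f$ is open and $p$ is continuous on it.

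Let $p_0=p(x_0)$ and $0<\theta<a(p_0)$. Take $x,y$ close to $x_0$, with $T(x)\le T(y)$. Then $p(x)$ lies on a segment $\gamma_j$ that contains $p_0$. For $T(x)\le t\le T(y)$, the point $X_t(y)$ is close to $p_0$, so $-b(X_t(y))\cdot\mathbf n_j\ge\theta$. By convexity, $p(y)\cdot\mathbf n_j\le p(x)\cdot\mathbf n_j$. Integrating in $t$ and using (2.1), we obtain
$$\theta\,\big(T(y)-T(x)\big)\le\big(p(y)-X_{T(x)}(y)\big)\cdot\mathbf n_j\le\big(p(x)-X_{T(x)}(y)\big)\cdot\mathbf n_j\le e^{T(x)/2}|x-y|.$$
This proves the Lipschitz property, and (2.3) follows as $\theta\to a(p_0)$. $\diamondsuit$

**Lemma 2.3.** *For every Borel function $g\ge0$ on $\overline{\Gamma^-}\times\,]0,\infty[$,*
$$\int_{\Omega_f}g(p(x),T(x))\,dx\le\int_{\Gamma^-}\int_0^\infty g(q,t)\,a(q)\,dt\,d\sigma(q).$$

**Proof.** Parametrize the line of $\gamma_j$ by arc length, $s\mapsto q(s)$, and put $H(s,t)=X_{-t}(q(s))$. This map is locally Lipschitz, $\partial_tH=b(H)$, and $\psi(H(s,t))=\psi(q(s))$. Hence, almost everywhere,
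$$|\det DH|=|\nabla\psi(H)\cdot\partial_sH|=\Big|\frac{d}{ds}\psi(q(s))\Big|=|b(q(s))\cdot\mathbf n_j|.$$
Every $x\in\Omega_f$ with $p(x)=q(s)$ equals $H(s,T(x))$. Apply the area formula to the function equal to $g(q(s),t)$ when $q(s)\in\gamma_j$ and $t>0$, and to $0$ elsewhere. By Lemma 2.1, summing over $j$ gives the result. $\diamondsuit$

## 3. The transport equation in $H^1$ when $\mathbf u\cdot\mathbf n$ may vanish on $\overline{\Gamma^-}$.

We can now prove Bernard's theorem, together with a bound on the solution.

**Theorem 3.1.** *Let $\Omega$ be a bounded convex polygon, let $\mathcal W\ne0$, and let $\mathbf u\in W^{1,\infty}(\Omega)^2$ be divergence-free. Let $\Gamma^-$ be as in the Introduction, and assume (H1)–(H3). Then, for every $l\in H^1(\Omega)$, problem (0.1) has a unique solution $z\in H^1(\Omega)$. Moreover,*

$$
\|z\|_{L^2(\Omega)}\le\|l\|_{L^2(\Omega)},\qquad\|\nabla z\|_{L^2(\Omega)}\le2\|\nabla l\|_{L^2(\Omega)}+\sqrt K\,\|l\|_{L^2(\Gamma^-)}, \tag{3.1}
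$$

*where $K$ depends only on $\Omega$ and $\mathcal W\mathbf u$.*

**Proof.** If $z\in H^1(\Omega)$ solves (0.1), Green's formula and (0.2) give
$$\int_\Omega lz\,dx=\int_\Omega z^2\,dx+\frac12\int_{\partial\Omega\setminus\Gamma^-}(b\cdot\mathbf n)\,z^2\,d\sigma\ge\int_\Omega z^2\,dx.$$
This proves uniqueness and the first bound in (3.1). Existence takes three steps: we bound the exit time, we estimate the formula of characteristics for smooth data, and we pass to the limit.

### First step

**Lemma 3.2.** *There is a constant $K$ such that*
$$\min(T(x),1)\le K\,a(p(x))\qquad\text{for all }x\in\Omega_f.$$

**Proof.** Since $a$ is bounded below away from the finite set $E$, it suffices to bound $T(x)/a(p(x))$ when $p(x)$ is close to a point $m\in E$.

Choose orthonormal coordinates in which $m=0$, $\mathbf n_-(m)=(-1,0)$ and $\tau_-(m)=(0,1)$. Then $\Omega\subset\{y_1>0\}$. After adding a constant to $\psi$ and changing its sign if necessary, we have $\psi(0)=0$ and $\nabla\psi=(-b_2,b_1)$. By (H3) and (0.2), there are $\alpha,\beta>0$ such that
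$$b(0)=(0,-\beta),\qquad b_1(0,s)=\alpha s+o(s)\quad\text{for }(0,s)\in\partial\Omega.$$
So, for $r$ small, the following inequalities hold at the points of $D=\overline\Omega\cap\{|y|\le r\}$:

$$
b_2\le-\frac\beta2,\qquad|b_1(0,s)|\ge\frac\alpha2|s|,\qquad\frac\alpha4s^2\le\psi(0,s)\le\alpha s^2. \tag{3.2}
$$

We claim that, after reducing $r$, there is $c>0$ such that

$$
\psi(y)\ge c|y|^2\qquad\text{for all }y\in D. \tag{3.3}
$$

If $m$ is not a vertex, or if $y_2\ge0$, the segment from $(0,y_2)$ to $y$ lies in $D$, and (3.2) gives $\psi(y)\ge\frac\alpha4y_2^2+\frac\beta2y_1$. If $m$ is a vertex, with angle $\omega<\pi$, and $y_2<0$, then $y_1\ge|y|\sin\omega$, while $\psi(y)=\beta y_1+O(|y|^2)$. In both cases (3.3) follows.

Put $M=\sqrt{\alpha/c}$, and let $p(x)=(0,s)$ with $0<s<\min(r,r/M)$. The arc of trajectory from $p(x)$ to $x$ lies in $\overline\Omega$, and along it $\psi=\psi(0,s)\le\alpha s^2$. By (3.3), its points in $D$ satisfy $|y|\le Ms<r$. The arc therefore never reaches the circle $|y|=r$, and stays in $\{|y|\le Ms\}$. Along it, $y_2$ decreases with speed at least $\beta/2$. Hence
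$$T(x)\le\frac{4Ms}\beta\le\frac{8M}{\alpha\beta}\,a(p(x)).\qquad\diamondsuit$$

### Second step

Let $l\in C_c^\infty(\mathbb R^2)$. Since $T$ may be infinite, we truncate it. For $N\ge1$, put $T_N=\min(T,N)$ and
$$z_N(x)=\int_0^{T_N(x)}e^{-t}\,l(X_t(x))\,dt,\qquad x\in\Omega.$$

**Lemma 3.3.** *The function $z_N$ is bounded and locally Lipschitz in $\Omega$, and*
$$\|\nabla z_N\|_{L^2(\Omega)}\le2\|\nabla l\|_{L^2(\Omega)}+\sqrt K\,\|l\|_{L^2(\Gamma^-)}.$$

**Proof.** Clearly $|z_N|\le\|l\|_\infty$. By Lemma 2.2, $T_N$ is locally Lipschitz in $\Omega$, and hence so is $z_N$.

Let $x$ be a point where $z_N$ is differentiable. For $y$ near $x$, let $t_1\le t_2$ be the numbers $T_N(x)$ and $T_N(y)$ in increasing order, and let $w\in\{x,y\}$ satisfy $T_N(w)=t_2$. Then
$$|z_N(y)-z_N(x)|\le\int_0^{t_1}e^{-t}\,|l(X_t(y))-l(X_t(x))|\,dt+\int_{t_1}^{t_2}e^{-t}\,|l(X_t(w))|\,dt.$$
Divide by $|y-x|$ and let $y\to x$. In the first integral we use (2.1). If $T(x)>N$, the second integral vanishes for $y$ near $x$. If $T(x)\le N$, then $t_1$ and $t_2$ tend to $T(x)$, and $t_2-t_1\le|T(y)-T(x)|$ is controlled by (2.3). We obtain $|\nabla z_N|\le G_1+G_2$ almost everywhere, where
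$$G_1(x)=\int_0^{T(x)}e^{-t/2}\,|\nabla l(X_t(x))|\,dt,\qquad G_2(x)=e^{-T(x)/2}\,\frac{|l(p(x))|}{a(p(x))},$$
with $G_2=0$ outside $\Omega_f$.

Since $X_t$ preserves Lebesgue measure, Minkowski's inequality gives
$$\|G_1\|_{L^2(\Omega)}\le\int_0^\infty e^{-t/2}\,\big\|(\mathbf 1_\Omega|\nabla l|)\circ X_t\big\|_{L^2(\mathbb R^2)}\,dt=2\|\nabla l\|_{L^2(\Omega)}.$$

For $G_2$, put $I(q)=\{t>0:\ \min(t,1)\le Ka(q)\}$. If $Ka(q)<1$, then $I(q)$ has length $Ka(q)$. Otherwise $I(q)=\,]0,\infty[$. In both cases $\int_{I(q)}e^{-t}\,dt\le Ka(q)$. By Lemma 3.2, $T(x)\in I(p(x))$ for every $x\in\Omega_f$. Lemma 2.3 now yields
$$\|G_2\|^2_{L^2(\Omega)}\le\int_{\Gamma^-}\frac{l(q)^2}{a(q)^2}\Big(\int_{I(q)}e^{-t}\,dt\Big)\,a(q)\,d\sigma(q)\le K\int_{\Gamma^-}l^2\,d\sigma.\qquad\diamondsuit$$

### Third step

As $N\to\infty$, the functions $z_N$ converge uniformly in $\Omega$ to the continuous function

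$$
z(x)=\int_0^{T(x)}e^{-t}\,l(X_t(x))\,dt. \tag{3.4}
$$

By Lemma 3.3, they also converge weakly in $H^1(\Omega)$, and $z$ satisfies the second bound in (3.1).

Let us check the equation. For $0<h<T(x)$, we have $T(X_h(x))=T(x)-h$, so
$$z_N(X_h(x))=e^h\int_h^{\min(T(x),\,N+h)}e^{-t}\,l(X_t(x))\,dt.$$
Taking the right derivative at $h=0$, at a point where $z_N$ is differentiable, gives
$$z_N+b\cdot\nabla z_N=l-\mathbf 1_{\{T>N\}}\,e^{-N}\,l\circ X_N\qquad\text{a.e. in }\Omega.$$
Letting $N\to\infty$, we get $z+b\cdot\nabla z=l$.

Let us check the boundary condition. A point $q\in\Gamma^-$ is not in $E$, so (2.2) and the continuity of the flow show that $T(x)\to0$ as $x\to q$. Since $|z|\le T\,\|l\|_\infty$, the function $z$ tends to $0$ at every point of $\Gamma^-$. On a side, the trace of a function of $H^1(\Omega)\cap C(\Omega)$ is its limit along almost every normal line. Hence $z=0$ on $\Gamma^-$. So, for smooth $l$, the function (3.4) solves (0.1) and satisfies (3.1).

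Finally, let $l\in H^1(\Omega)$, and choose $l_k\in C_c^\infty(\mathbb R^2)$ converging to $l$ in $H^1(\Omega)$. By linearity, (3.1) and the continuity of the trace $H^1(\Omega)\to L^2(\partial\Omega)$, the corresponding solutions form a Cauchy sequence in $H^1(\Omega)$. Its limit solves (0.1) and satisfies (3.1). This completes the proof of Theorem 3.1. $\diamondsuit$

**Remark 3.4.** The size of $\nabla b$ matters only in (2.1), since Lemma 2.1 works with any Lipschitz constant. Suppose only that $\xi\cdot(\nabla b)\xi\ge-\kappa|\xi|^2$ almost everywhere in $\Omega$, for all $\xi$ and some $\kappa<1$. Then (2.1) holds with $e^{\kappa t}$, the weights in $G_1$ and $G_2$ decay at the rate $1-\kappa$, and only the constants in (3.1) change. In particular, the theorem remains true if the norm in (H1) is read as the largest entry of the matrix, because $\operatorname{div}b=0$ then allows $\kappa=1/\sqrt2$.
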